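# Knotted loops and the independence of ascending and descending Reidemeister moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Östlund proved that every knot type has two diagrams that cannot be connected without both an ascending and a descending $\Omega_3$-move, and without two essentially different $\Omega_1$-moves. We give a simpler proof of this theorem, and of his result on the figure eight diagram and its inverse. Each crossing cuts off a loop running from its overpass to its underpass, and we count, with signs, the crossings whose loop is knotted. An ascending move cannot change the knot type of any loop, while a descending move can. No Gauss diagram formulas and no relations among Reidemeister moves are needed.

## 1. Knot diagrams and Reidemeister moves.

### 1.1. Diagrams and moves.

Knot diagrams are oriented, lie in $\mathbb R^2$, and are considered up to orientation-preserving diffeomorphisms of the plane. The *inverse* $\bar k$ of a diagram $k$ is obtained by reversing the orientation of the knot. A crossing has sign $+1$ if the overpassing and underpassing directions, in this order, form a positive basis, and sign $-1$ otherwise.

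A Reidemeister move of type $\Omega_1$, $\Omega_2$ or $\Omega_3$ takes place in a *changing disk*, which meets the diagram in one, two or three strands respectively.

### 1.2. Classes of $\Omega_1$- and $\Omega_3$-moves.

We use the terminology of [7]. An $\Omega_1$-move has class $\Omega_{1ij}$, where $i=+1$ for a counterclockwise kink, $i=-1$ for a clockwise kink, and $j$ is the sign of its crossing.

The strands of an $\Omega_3$-move lie at three heights: top, middle and bottom. Follow the knot from the top strand. The move is *descending* if the middle strand is reached before the bottom strand, and *ascending* otherwise. Inversion exchanges the two kinds.

### 1.3. Main results.

The following statements are Theorems 1 and 3 of [7].

**Theorem 1.** *Every sequence of Reidemeister moves from the standard four-crossing diagram of the figure eight knot to its inverse contains an ascending and a descending $\Omega_3$-move. In particular it contains at least two $\Omega_3$-moves.*

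**Theorem 2.** *Every knot type has two diagrams such that any sequence of Reidemeister moves between them contains*

1. *an ascending and a descending $\Omega_3$-move, and*
2. *moves of classes $\Omega_{1ij}$ and $\Omega_{1i'j'}$ with $(i',j')\neq\pm(i,j)$.*

The paper [7] also shows that six classes of moves suffice to generate all the others. That is a separate statement, which is neither used nor reproved here.

### 1.4. Earlier work.

The proof in [7] counts four-arrow subdiagrams of the Gauss diagram. To establish invariance, it reduces the sixteen classes of $\Omega_3$-moves to two and inspects the Gauss diagrams of those two. It then evaluates the count on a particular unknot diagram and uses additivity under connected sum. Hagge [4] and Suwara [9] both quote these invariants. Cheng and Gao [1] use a quandle construction to show that all three types of move are needed, a statement that does not separate ascending from descending moves.

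The closest antecedent of our method is due to Hass and Nowik [5]. They sum an invariant of the smoothed two-component link over all crossings. They also observe that under an $\Omega_3$-move only the term of the top–bottom crossing can change. Our count $N$ is a specialization of their general construction. Other specializations are studied in [6] and [9], and the two ordered halves of a crossing also occur in Fiedler's work [2, 3]. The use of writhe and winding number for part 2 of Theorem 2 is standard [7, 8, 9].

The point of the present proof is to keep only *one* component of the smoothing. The $\Omega_2$-moves and ascending $\Omega_3$-moves then have no effect, and the effect of $\Omega_1$-moves can be subtracted off.

### 1.5. Plan of the paper.

Section 2 defines the invariant, finds its behaviour under each move, and exhibits a move that changes it. Section 3 deduces the theorems.

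Besides writhe and winding number, we use three elementary facts:

- The trefoil and the figure eight knot are nontrivial.
- Changing one crossing of the standard trefoil diagram unknots it.
- A diagram with at most two crossings represents the unknot.

## 2. Knot diagram invariants.

### 2.1. Writhe and winding number.

Let $w(k)$ be the sum of the crossing signs of $k$, and let $r(k)$ be the number of turns made by its tangent vector. Then $w(\bar k)=w(k)$ and $r(\bar k)=-r(k)$. Neither number changes under $\Omega_2$- or $\Omega_3$-moves, and creating a kink of class $\Omega_{1ij}$ adds $j$ to $w$ and $i$ to $r$. Put

$$b_+=\tfrac12(w+r),\qquad b_-=\tfrac12(w-r).$$

Creating a kink with $i=j$ adds $j$ to $b_+$ and fixes $b_-$. Creating a kink with $i=-j$ adds $j$ to $b_-$ and fixes $b_+$.

The two cases have a geometric meaning. Let $u$ and $v$ be the tangent vectors at the first and second passage through the crossing of a kink. The basis $(v,u)$ has sign $i$. Hence $i=j$ exactly when the kink passes first under and then over its crossing.

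### 2.2. The loop of a crossing.

Start at the overpass of a crossing $c$, follow the diagram until the underpass of $c$ is reached, and erase the rest. Rounding the corner at $c$ gives a knot diagram, the *loop* of $c$. Define

$$N(k)=\sum_{c\,:\ \text{the loop of } c \text{ is knotted}}\operatorname{sign}(c).$$

Put $\kappa(k)=1$ if $k$ represents a nontrivial knot, and $\kappa(k)=0$ otherwise.

**Proposition 1.**

- (a) *Creating a kink of class $\Omega_{1ij}$ adds $j\kappa$ to $N$ if $i=j$, and does not change $N$ if $i=-j$.*
- (b) *$N$ does not change under $\Omega_2$-moves or ascending $\Omega_3$-moves.*
- (c) *Under a descending $\Omega_3$-move, only the contribution of the crossing between the top and bottom strands can change.*

*Proof for crossings outside the changing disk:* Let $C$ be the changing disk. The loop of a crossing outside $C$ runs through some of the strands in $C$, the same ones before and after the move. If it uses all of them it undergoes a Reidemeister move, and otherwise a planar isotopy. Its knot type is therefore unchanged, and only crossings inside $C$ remain to be considered.

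*Proof for $\Omega_1$-moves:* If $i=-j$, the overpass comes first, and the loop of the new crossing is a small circle. If $i=j$, the underpass comes first, and the loop is the original diagram.

*Proof for $\Omega_2$-moves:* The two crossings in $C$ have opposite signs. Outside $C$ their loops coincide, since both run from the exit of the upper strand to the entrance of the lower strand. Inside $C$ each loop is a single arc with at most one crossing, so it is either simple or has one removable kink. Hence the two loops have the same knot type, and their contributions cancel.

*Proof for $\Omega_3$-moves:* Let $c$ be the crossing where a strand $P$ passes over a strand $Q$, and let $R$ be the third strand. The move changes neither the sign of $c$ nor the part of its loop outside $C$. Inside $C$ the loop consists of a simple arc, entering along $Q$ and leaving along $P$, together with $R$ if $R$ is met on the way from $P$ to $Q$.

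Suppose that $R$ is not met, or that $R$ is the top or the bottom strand. Then the part of the loop in $C$ is either one simple arc, or two simple arcs with one entirely above the other. Such a tangle is determined up to isotopy by its end points and by which arc is on top. The loop therefore keeps its knot type.

In the only remaining case, $R$ is the middle strand and is met on the way from the top strand to the bottom strand. This says precisely that the move is descending and that $c$ is its top–bottom crossing. $\square$

### 2.3. The invariants $\Phi$ and $\Psi$.

Define

$$\Phi(k)=N(k)-\kappa(k)\,b_+(k),\qquad \Psi(k)=\Phi(\bar k).$$

No Reidemeister move changes $\kappa$, so the second term of $\Phi$ cancels the jump in Proposition 1(a). Together with Proposition 1(b), this gives the following.

**Corollary 1.** *$\Phi$ can change only under descending $\Omega_3$-moves, and $\Psi$ only under ascending $\Omega_3$-moves.* $\square$

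### 2.4. A move that changes $\Phi$.

**Proposition 2.** *Neither $\Phi$ nor $\Psi$ is constant on the diagrams of any knot type $K$.*

*Proof:* It suffices to treat $\Phi$, since the statement for $\Psi$ follows by inverting diagrams of the inverse knot type. The idea is to slide a strand across the crossing of a kink.

Change one crossing $x$ of the standard trefoil diagram to get an unknot diagram $u$. Near $x$, replace the underpassing strand by the curl

$$S(t)=\bigl(1-t^2,\ t^3-t,\ t+\tfrac12\bigr),\qquad -2\le t\le 2,$$

oriented by increasing $t$. Replace the overpassing strand by a segment $M_h$ of the line $\{y=h,\ z=0\}$, where $z$ is the height. Call the resulting diagram $u_h$. The projection of $S$ has just one crossing $c$, which lies at the origin and corresponds to $t=\pm1$.

The diagram $u_{-1}$ is $u$ with a kink added just after $x$. The curl meets the plane $z=0$ only at a point with $y=3/8$. Hence $M_h$ misses $S$ for all $h<3/8$, and for these $h$ we still have the unknot.

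As $h$ passes through $0$, an $\Omega_3$-move takes place at the origin. Its top strand is $S$ near $t=1$, its middle strand is $M_h$, and its bottom strand is $S$ near $t=-1$. The knot runs through them in this order, so the move is descending, with top–bottom crossing $c$.

The loop of $c$ is obtained by erasing the arc $-1<t<1$. What remains of $S$ crosses $M_h$ exactly once:

- If $h<0$, it crosses at some $t<-1$, passing under $M_h$.
- If $h>0$, it crosses at some $t>1$, passing over $M_h$.

So for small $\varepsilon>0$ the loop of $c$ is the unknot in $u_{-\varepsilon}$ and the trefoil in $u_{\varepsilon}$.

Now tie a small diagram of $K$ into $S$ at $t=\tfrac12$, in both diagrams. This point is outside the changing disk and does not belong to the loop of $c$. We obtain two diagrams of $K$ that differ by one descending move, which turns the loop of $c$ from the unknot into the trefoil. By Proposition 1(c) the move changes $N$, and hence $\Phi$, by $\pm1$. $\square$

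## 3. Proof of Theorems 1 and 2.

### 3.1. Proof of Theorem 1.

The figure eight diagram $e$ passes through its crossings in the cyclic order

$$1\;2\;3\;1\;4\;3\;2\;4.$$

In either direction, at most four passages separate the two visits to a crossing. Thus every loop of $e$ or $\bar e$ has at most two crossings, and $N(e)=N(\bar e)=0$. Since $\kappa(e)=1$,

$$\Phi(\bar e)-\Phi(e)=b_+(e)-b_+(\bar e)=r(e).$$

The number $r(e)$ is odd. Indeed, an oriented smoothing of a crossing preserves the total winding number and changes the number of components by one. Smoothing all four crossings therefore leaves an odd number of embedded circles, each of winding number $\pm1$.

Hence $\Phi(e)\ne\Phi(\bar e)$, which by the definition of $\Psi$ also means $\Psi(e)\neq\Psi(\bar e)$. Corollary 1 gives the theorem. $\square$

### 3.2. Proof of Theorem 2.

All diagrams below have the given knot type. By Proposition 2, choose $k$ and $l$ with $\Phi(k)\neq\Phi(l)$.

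We may assume that also $\Psi(k)\ne\Psi(l)$. Otherwise Proposition 2 gives a diagram $m$ with $\Psi(m)\neq\Psi(k)=\Psi(l)$. The value $\Phi(m)$ differs from at least one of $\Phi(k)$ and $\Phi(l)$, and we pair $m$ with that diagram instead.

If $b_+(k)=b_+(l)$, add a kink of class $\Omega_{1++}$ to $l$. If $b_-(k)=b_-(l)$, add a kink of class $\Omega_{1+-}$ to $l$. Each addition changes only the invariant in question, among $\Phi$, $\Psi$, $b_+$ and $b_-$. All four now distinguish $k$ from $l$.

By Corollary 1 and Section 2.1, any sequence of moves from $k$ to $l$ contains a descending $\Omega_3$-move, an ascending $\Omega_3$-move, an $\Omega_{1ij}$-move with $i=j$, and an $\Omega_{1i'j'}$-move with $i'=-j'$. The last two satisfy $(i',j')\neq\pm(i,j)$. $\square$
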